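# FDD Massive MIMO with One-Shot Feedback: A Converse for All Quantizers and the Optimal Multiplexing Gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the downlink degrees of freedom (DoF) of a multiuser MIMO system in frequency division duplexing (FDD). In each fading frame the base station sends $\beta_{\rm tr}$ pilots, and each of the $K$ users returns $\beta_{\rm fb}\log P$ bits, where $P$ is the SNR. We prove an upper bound on the sum DoF that holds for all pilots, quantizers and downlink codes, all user covariances and every coherence length. For a fixed coherence length, the bound is asymptotically tight in two cases.

In a fully loaded system whose users have $r$ generic scattering paths and $\beta_{\rm tr}\ge r$, the optimal DoF per user approaches the rate-distortion exponent $\min(\beta_{\rm fb}/r,1)$ as the dimensions grow. For users with a common covariance, we determine the sum DoF to within a constant factor. Given enough pilots and rank, it is asymptotic to $\beta_{\rm fb}\ln K/\ln\ln K$ as $K\to\infty$. It is asymptotic to $\lfloor\kappa\rfloor\beta_{\rm fb}$ when $K=\beta_{\rm fb}^{\kappa}\to\infty$ and $\kappa>1$ is not an integer.

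## I. Introduction

A base station (BS) with $M$ antennas can serve many single-antenna users at once if it has channel state information at the transmitter (CSIT). In FDD, CSIT comes from downlink pilots and from a short message that each user returns in every frame. The basic design question is how much downlink rate a given amount of training and feedback can buy.

Khalilsarai, Song, Yang and Caire [1] answered the corresponding question for the channel estimation error. For a covariance of rank $r$, they showed that the mean squared error (MSE) decays at best as $P^{-\alpha_{\rm rd}}$, where
$$\alpha_{\rm rd}=\min(\beta_{\rm fb}/r,1)\,\mathbf 1\{\beta_{\rm tr}\ge r\}.$$
They also showed that "one-shot" feedback, which describes only the current frame, attains this exponent. Rate splitting then gives $1+(K-1)\alpha_{\rm rd}$ DoF to $K$ users with linearly independent channels.

However, the MSE is only a proxy for the rate. A quantizer may describe a few beams, or only the low-order digits of the channel, and a code may align interference across frames. A lower bound on the MSE does not limit the rate of such schemes.

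In this paper we bound the sum DoF $d$ itself. With $T$ data symbols per frame, we show that for every integer $J\ge0$,
$$d\le G\left[J\min(\beta_{\rm tr},\beta_{\rm fb})+(4T+1)(K/G)^{1/(J+1)}\right].$$
Here $G$ is roughly the number of users whose channel subspaces are needed to span all the others. The bound has two main consequences.

1. **Generic scattering.** If $K=M$, $\beta_{\rm tr}\ge r$ and $T\ll r\ll M$, then $d/K=\alpha_{\rm rd}+o(1)$. The exponent of [1] is therefore the capacity pre-log per user, and scalar quantization with zero-forcing (ZF) is asymptotically optimal among all one-shot schemes.
2. **Common covariance.** The conventional value $d\approx\beta_{\rm fb}$ is optimal while $\beta_{\rm fb}\le K\ll\beta_{\rm fb}^2$. The optimum then gains another $\beta_{\rm fb}$ each time $K$ passes a further power of $\beta_{\rm fb}$.

### A. Related Works

The feedback requirements of ZF are analyzed in [2], [3], and rate splitting in [4]. The feedback needed to retain the full sum rate with many users is studied in [5]. The MSE bounds of [1] remain a guideline in recent feedback design [6].

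The closest converse is due to Davoodi and Jafar [7], who settled a conjecture of Lapidoth, Shamai and Wigger. They prove $d\le1+\alpha_2+\dots+\alpha_K$, where $\alpha_k$ is the exponent of the peak conditional density of a channel coefficient of user $k$. This is tight for isotropic errors and $K\le M$ [8], and also when users without CSIT are added [9].

A general quantizer can spend all its bits on one coefficient. For our problem, [7] thus gives only $1+(K-1)\beta_{\rm fb}$, which is trivial once $\beta_{\rm fb}\ge1$. Its density assumption also requires $T=1$ [10].

Our converse uses a different method, with several borrowed tools:

- The Fourier second-moment estimate follows the approach of Falconer [11] and the high-low method [12].
- The greedy partition of the codebook resembles the density-restoring partition of [13].
- The parameter $G$ comes from subspace designs [14], which we combine with a Brascamp–Lieb argument [15], as was done for list recovery in [16].

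Our layered scheme uses asymptotic alignment [17] in the form developed for compound broadcast channels [18]. Its reuse of decoded signals across phases is reminiscent of alternating CSIT [19].

## II. Downlink Training, Feedback and Data Transmission

Logarithms are in base 2, and $|\cdot|$ is the Euclidean or Frobenius norm. We consider one coherence band over $n$ frames. The channel of user $k$ in frame $i$ is
$$h_{k,i}=U_ka_{k,i},\qquad a_{k,i}\sim\mathcal{CN}(0,I_{r_k}),$$
independently over $k$ and $i$. The covariance $\Sigma_k=U_kU_k^{\sf H}$ has rank $r_k\ge1$ and is known to everyone.

In frame $i$ the BS sends pilots $X_i^{\rm tr}\in\mathbb C^{M\times\beta_{\rm tr}}$ with $|X_i^{\rm tr}|^2\le\beta_{\rm tr}$. User $k$ observes $\sqrt P\,h_{k,i}^{\sf H}X_i^{\rm tr}$ in unit white Gaussian noise. It feeds back an arbitrary function $F_{k,i}$ of this observation, taking at most $c_0P^{\beta_{\rm fb}}$ values, where $c_0\ge1$ is a constant. This is the one-shot digital feedback budget of [1]. Pilots and quantizers may depend on earlier feedback and on shared randomness. We write $F$ for the collection of all feedback messages.

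The BS then sends $T$ data symbols $X_i\in\mathbb C^{M\times T}$, and user $k$ receives
$$y_{k,i}=h_{k,i}^{\sf H}X_i+P^{-1/2}z_{k,i},\qquad z_{k,i}\sim\mathcal{CN}(0,I_T).$$
The codeword is any function of $F$ and of the independent uniform messages $W_1,\dots,W_K$, subject to $\sum_i\mathbb E|X_i|^2\le nT$. The converse allows $X_i$ to depend on future feedback, while our schemes are causal. For decoding, the users know $F$ and the channels.

Message $W_k$ has $nTR_k$ bits. The sum capacity $C_{\rm sum}(P)$ is the supremum of $\sum_kR_k$ over all schemes whose error probability vanishes as $n\to\infty$. The sum DoF is
$$d=\limsup_{P\to\infty}C_{\rm sum}(P)/\log P.$$
Rates are per data symbol. Charging for the pilots multiplies them by $T/(T+\beta_{\rm tr})$. Clearly $1\le d\le\min(K,M)$.

## III. Upper Bound on the Degrees of Freedom

Let $\mathcal U$ be the sum of the ranges of the $\Sigma_k$. Define $b=\min(\beta_{\rm tr},\beta_{\rm fb})$ and
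$$G=1+\max_{E\subseteq\mathcal U,\ 1\le\dim E\le T}\ \frac1{\dim E}\sum_{k=1}^K\dim(E\cap\ker\Sigma_k),\tag{1}$$
where $E$ ranges over subspaces. For $T=1$, $G$ is the least number such that any $G$ users span $\mathcal U$. If all covariances have the same range, for example if all have full rank, then $G=1$ for every $T$.

The next lemma shows that every reliable code admits a single virtual receiver of small entropy that almost determines each message.

**Lemma 1 (virtual receiver).** *Fix an integer $J\ge1$, $\lambda\ge1$ and $\epsilon>0$, and let $P$ be sufficiently large. For any sequence of schemes with fixed rates and vanishing error probability, and all large $n$, there is a function $\mathsf V$ of the messages and $F$ such that*
$$H(\mathsf V|F)\le\big(G(Jb+4T\lambda)+\epsilon\big)\,nT\log P,\tag{2}$$
$$H(W_k|\mathsf V,F)\le(\lambda^{-J}+\epsilon)\,nT\log P\quad\text{for every }k.\tag{3}$$

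*Proof.* See Appendix A. ∎

The virtual receiver learns the codeword in $J$ stages, at increasing resolution. Each stage costs about $Gb$ DoF and divides the remaining rate bound of every user by $\lambda$. This cost is paid once, however many users there are.

**Theorem 1.** *For every integer $J\ge0$ and every $\lambda>0$,*
$$d\le G(Jb+4T\lambda)+K\lambda^{-J}.\tag{4}$$
*In particular,*
$$d\le Gb+4\sqrt{GTK}.\tag{5}$$

*Proof.* If $J=0$ or $\lambda<1$, then (4) follows from $d\le K$. Otherwise, apply Lemma 1 to
$$nT\sum_kR_k=H(W_1,\dots,W_K|F)\le H(\mathsf V|F)+\sum_kH(W_k|\mathsf V,F).$$
For (5), take $J=1$ and $\lambda=\sqrt{K/(4GT)}$. ∎

The bound in the Introduction is (4) with $\lambda=(K/G)^{1/(J+1)}$.

## IV. Schemes That Meet the Bound

### A. Users with Generic Scattering

Consider the multipath model of [1] on one coherence band, with a uniform linear array and $r\le M$ paths per user:
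$$\Sigma_k=\sum_{\ell=1}^rp_{k,\ell}\,v(\zeta_{k,\ell})v(\zeta_{k,\ell})^{\sf H},\qquad v(\zeta)^{\sf H}=(1,\zeta,\dots,\zeta^{M-1}).$$
The path powers $p_{k,\ell}$ are positive, and the points $\zeta_{k,\ell}$ on the unit circle are determined by the path angles.

**Theorem 2.** *Let $K\ge M$ and $\beta_{\rm tr}\ge r$. For almost every choice of the path angles,*
$$\alpha_{\rm rd}\le\frac dM\le\alpha_{\rm rd}+\frac rM+9\sqrt{\frac{TK}{rM}}.$$

*Proof.* See Appendix B. ∎

A similar conclusion holds in the i.i.d. Rayleigh setting of [2], where $K=M=r$ and $G=1$. There (5) and ZF give $\alpha_{\rm rd}\le d/M\le\alpha_{\rm rd}+4\sqrt{T/M}$ whenever $\beta_{\rm tr}\ge M$.

### B. Users with a Common Covariance

Now let all users have the same covariance, of rank $r$. The terms with $J>1$ in Theorem 1 then correspond to real gains. The BS can stack $L$ power layers, each of which needs only coarse CSIT, if the users of a lower layer already know the layers above it.

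**Proposition 1.** *Let $L,m,q,s$ be positive integers with $m\le\min(r,\beta_{\rm tr},L\beta_{\rm fb})$, $2\le s\le q$ and $q^L\le K$. Then, for every $T$,*
$$d\ge\frac{s-1}{s}\cdot\frac{m}{1+(m-1)(s-1)/(q-1)}.\tag{6}$$

*Proof.* See Appendix C. ∎

**Theorem 3.** *For a common covariance of rank $r$, with $\beta_{\rm tr}\ge1$ and $\beta_{\rm fb}>0$, define*
$$\Phi=\max_{L=1,2,\dots}\min\{L\beta_{\rm fb},K^{1/L}\},\qquad d_0=\min\{r,\beta_{\rm tr},\Phi\}.$$
*Then $d_0/5\le d\le(4T+2)d_0$. If moreover $T$ is fixed and $r,\beta_{\rm tr}\ge\Phi$, the following hold.*

*(a) For fixed $\beta_{\rm fb}$ and $K\to\infty$,*
$$d=(1+o(1))\,\beta_{\rm fb}\,\frac{\ln K}{\ln\ln K}.$$

*(b) If $\beta_{\rm fb}\to\infty$ and $\log K/\log\beta_{\rm fb}\to\kappa$, where $\kappa>1$ is not an integer, then*
$$d=(1+o(1))\,\lfloor\kappa\rfloor\,\beta_{\rm fb}.$$

*Proof.* See Appendix D. ∎

In this setting, MSE-optimal feedback with rate splitting over $r$ users gives $1+(r-1)\alpha_{\rm rd}\le1+\beta_{\rm fb}$. By Theorem 3, this can fall short of the optimum by an unbounded factor. The theorem also shows that about $d$ pilots are necessary and sufficient, even when $r$ is much larger than $d$.

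## V. Numerical Example

Take $T=1$, $\beta_{\rm fb}=1000$, and a common covariance with $r,\beta_{\rm tr}\ge2500$. With $K=2500$, ZF on 1000 beams and (5) give $1000\le d\le1200$, whereas [7] does not improve on $d\le2500$. With $K=10^{10}$, Proposition 1 with $(L,m,q,s)=(2,2000,10^5,8)$ gives $d>1535$. The layered scheme thus serves to identify the limit and is not a practical proposal.

## VI. Conclusion

We bounded the DoF of one-shot FDD operation over all pilots, quantizers and codes. The bound makes the rate-distortion exponent operationally optimal under generic scattering and full load. For a common covariance it yields a different law, with sharp constants.

Three questions remain open. First, the additive term in (4) is proportional to $T$, so the bound is not informative when $T$ is comparable to the rank. Second, for generic scattering with $K<M$, the leading terms of our bounds differ by a factor of up to $M/K$. Third, we have not treated correlation across subcarriers.

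## Appendix A: Proof of Lemma 1

We may assume $\mathcal U=\mathbb C^M$, by projecting the inputs, and $\Sigma_k\preceq I$, by absorbing a common factor into $P$. Fixing a good realization of the shared randomness costs at most a factor 3 in power and in error probability, so we take the scheme to be deterministic.

Put $N=T\lambda$ and $\delta=\epsilon/(5J+5)$. The letter $C$ denotes constants that do not depend on $P$, $n$ or the scheme. We write $x\lessapprox y$ for $x\le(\log P)^{Cn}y$. The number of nonnegative integer vectors of length $n$ with sum at most $Cn\log P$ is $\lessapprox1$. We also write $e(x)=\exp(-2\pi\sqrt{-1}\,\mathrm{Re}\,x)$.

**Part I: The posteriors.** Given $F$, all pilots and quantizers are determined, and each feedback message constrains only its own channel and pilot noise. Hence the $a_{k,i}$ are conditionally independent, with densities $\mu_{k,i}$. Let $\hat\mu_{k,i}(v)=\int e(a^{\sf H}v)\mu_{k,i}(a)\,da$ and
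$$B_i=\sum_k\sum_Q\sup_{v\in Q}|\hat\mu_{k,i}(v)|^2\ge1,$$
where $Q$ runs over the unit lattice cubes of $\mathbb C^{r_k}$. By definition,
$$\{|\hat\mu_{k,i}|\ge2^{-t}\}\text{ meets at most }4^tB_i\text{ cubes}.\tag{7}$$

Sobolev embedding on each cube and Plancherel's identity bound the $k$-th term of $B_i$ by $C\int(1+|a|^2)^{r_k+1}\mu_{k,i}(a)^2\,da$. We estimate the expectation of this integral in two ways.

- If the feedback index has probability $p$ given the earlier feedback, then $\mu_{k,i}$ is at most $1/p$ times the Gaussian prior. The integral is then at most $C/p$, so its expectation is at most $CP^{\beta_{\rm fb}}$.
- The density $\mu_{k,i}$ is an average of the posteriors given the pilot observation. These are Gaussian densities bounded by $(1+P)^{\beta_{\rm tr}}$. By Jensen's inequality, the expectation is at most $CP^{\beta_{\rm tr}}$.

Therefore
$$\mathbb E\log B_i\le b\log P+C.\tag{8}$$

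**Part II: Measuring resolution.** A *probe* is a pair $(k,\xi)$ with $\xi\in\mathbb C^T$. For a finite multiset $\Xi$ of probes and $\Delta\in\mathbb C^{M\times T}$, define
$$\|\Delta\|_\Xi^2=|\Delta|^2+\sum_{(k,\xi)\in\Xi}|U_k^{\sf H}\Delta\xi|^2,\qquad|\xi|_{k,\Xi}=\max_{\|\Delta\|_\Xi\le1}|U_k^{\sf H}\Delta\xi|.$$
The norm $|\xi|_{k,\Xi}$ decreases as $\Xi$ grows. With $\sigma(\Xi)=1+\sum_{(k,\xi)\in\Xi}|\xi|^2$, it satisfies
$$|\xi|^2/(C\sigma(\Xi))\le|\xi|_{k,\Xi}^2\le|\xi|^2.\tag{9}$$

**Lemma 2.** *There is a function $\Psi$ on finite multisets of probes with the following properties.*

*(a) $-C\le\Psi(\Xi)\le GT\log\sigma(\Xi)+C$.*

*(b) Adding a probe $(l,\xi)$ to $\Xi$ increases $\Psi$ by at least $\log|\xi|^2_{l,\Xi}-C$.*

*Moreover:*

*(c) Any $\Xi$ with $m\ge1$ probes contains a $\Xi'$ with at most $GT$ probes such that $\|\cdot\|_\Xi\le(2m)^C\|\cdot\|_{\Xi'}$.*

*Proof.* We start with a Brascamp–Lieb type inequality. For $Y\in\mathbb C^{M\times T}$, put $\ell=\log\det(I+Y^{\sf H}Y)$ and $\ell_k=\log\det(I+Y^{\sf H}\Sigma_kY)$. We claim that
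$$\sum_k(\ell-\ell_k)\le(G-1)\ell+C.\tag{10}$$

Let $Y$ have singular values $s_1\ge s_2\ge\cdots$ and orthonormal left singular vectors $o_1,\dots,o_{\min(M,T)}$. Let $S_k$ be the set of indices $u$ for which $U_k^{\sf H}o_u$ is not in the span of $U_k^{\sf H}o_1,\dots,U_k^{\sf H}o_{u-1}$. By (1),
$$\sum_k\#(\{1,\dots,u\}\setminus S_k)\le(G-1)u\quad\text{for all }u.\tag{11}$$
The Gram matrix of $(U_k^{\sf H}o_u)_{u\in S_k}$ is positive definite. With the same sets $S_k$, it stays uniformly so for all nearby orthonormal systems. By compactness, every orthonormal system therefore has sets $S_k$ that satisfy (11) and whose Gram matrices are $\succeq I/C$.

Passing to a principal minor gives $\ell_k\ge\sum_{u\in S_k}\log(1+s_u^2)-C$. Summation by parts with (11) now proves (10).

Let $A_k=\sum_{(k,\xi)\in\Xi}\xi\xi^{\sf H}$ for each $k$, and define
$$\Psi(\Xi)=\inf_{D\succ0}\Psi_\Xi(D),\qquad\Psi_\Xi(D)=\operatorname{tr}D-G\log\det D+\sum_k\log\det(I+DA_k).$$
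The lower bound in (a) is clear, and $D=I/\sigma(\Xi)$ gives the upper bound.

For (b), choose $\Delta$ with $\|\Delta\|_\Xi\le1$ and $|U_l^{\sf H}\Delta\xi|^2=\rho:=|\xi|_{l,\Xi}^2$. For any $D\succ0$, put
$$D'=D+\Delta^{\sf H}\Delta,\qquad D_k=D+\Delta^{\sf H}\Sigma_k\Delta\preceq D'.$$
Take $Y=\Delta D^{-1/2}$ in (10), so that $2^\ell=\det D'/\det D$ and $2^{\ell_k}=\det D_k/\det D$.

Replacing $D$ by $D_k$ increases $\log\det(I+DA_k)$ by at most $(\log e)\operatorname{tr}(\Delta^{\sf H}\Sigma_k\Delta A_k)\le C$. Replacing $D_k$ by $D'$ increases it by at most $\ell-\ell_k$, because $\det(I+DA_k)=\det D\,\det(D^{-1}+A_k)$. Hence (10) gives
$$\Psi_\Xi(D')\le\Psi_\Xi(D)-G\ell+\sum_k(\ell-\ell_k)+C\le\Psi_\Xi(D)-\ell+C.\tag{12}$$

Adding the probe increases $\Psi_\Xi(D)$ by $\log(1+\xi^{\sf H}(D^{-1}+A_l)^{-1}\xi)$. The matrix $U_l^{\sf H}\Delta(D^{-1}+A_l)\Delta^{\sf H}U_l$ has operator norm at most $\|YY^{\sf H}\|+1\le2^\ell$. Thus $\rho\le2^\ell\,\xi^{\sf H}(D^{-1}+A_l)^{-1}\xi$, and the increase is at least $\log\rho-\ell$. By (12), the new objective at $D$ is at least $\Psi_\Xi(D')+\log\rho-C$. This proves (b).

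For (c), suppose that $\Xi$ has $m_0=\lfloor GT\rfloor+1$ probes, and that each probe $p=(k,\xi)$ satisfies $|\xi|^2_{k,\Xi\setminus p}>\tau\ge1$. Start from the scaled probes $(k,\xi/\sqrt\tau)$ and add the original ones one at a time.

When $p$ is added, choose $\Delta$ with $\|\Delta\|_{\Xi\setminus p}\le1$ and $|U_k^{\sf H}\Delta\xi|^2=\tau$. Its squared norm for the current multiset is at most 3. By (b), the total increase of $\Psi$ is at least $m_0(\log\tau-C)$.

On the other hand, each $A_k$ has been multiplied by $1+\tau$. Using $D/(1+\tau)$ shows that the increase is at most $GT\log(1+\tau)$. For a large constant $\tau$, this is a contradiction.

So from any multiset of more than $GT$ probes we can delete one, losing at most a factor $1+\tau$ in the squared norm. Now split a general $\Xi$ into halves, reduce each recursively, merge the results, and delete at most $GT$ further probes. Each of the $\lceil\log m\rceil$ levels of the recursion loses a constant factor. ∎

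**Part III: The virtual receiver.** Fix $F$. Let $\nu$ be the uniform law on message tuples $\omega$, with codewords $X(\omega)$, and put
$$c_{k,i}(\omega,\omega',\xi)=\big|\hat\mu_{k,i}\big(U_k^{\sf H}(X_i(\omega)-X_i(\omega'))\xi\big)\big|.$$
We construct successively finer partitions $\mathcal V_0,\mathcal Z_1,\mathcal V_1,\dots,\mathcal Z_J,\mathcal V_J$ of the tuples. For each frame we also construct multisets $\emptyset=\Xi_i^0\subseteq\dots\subseteq\Xi_i^J$, where $\Xi_i^j$ depends only on the cell of $\mathcal Z_j$. The virtual receiver $\mathsf V$ is the cell of $\mathcal V_J$ that contains the transmitted tuple.

The partition $\mathcal V_0$ records the integer parts of all real and imaginary entries of the codeword. The power constraint gives $H(\mathcal V_0|F)\le Cn$.

Fix a constant $\rho_0\ge4$ so large that, by Lemma 2(b), adding a probe with $\rho=|\xi|_{k,\Xi}^2\ge\rho_0$ increases $\Psi$ by at least $\frac12\log\rho$.

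*Forming $\mathcal Z_{j+1}$.* Take a cell $V$ of $\mathcal V_j$, and let $S$ be the part of $V$ not yet assigned. Start with $Z=S$ and $\Xi_i=\Xi_i^j$. A *step* consists of:

- a user $k$, a tuple $\omega\in Z$ and a nonempty set $I$ of frames;
- for each $i\in I$, an integer $t_i\ge0$ and a vector $\xi_i$ with $|\xi_i|^2\le P\log^2P$ and $\rho_i:=|\xi_i|^2_{k,\Xi_i}\ge\rho_0$.

The step is allowed if the set $Z'=\{\omega'\in Z:c_{k,i}(\omega,\omega',\xi_i)\ge2^{-t_i}\text{ for all }i\in I\}$ satisfies
$$\nu(Z')\ge\nu(Z)\prod_{i\in I}2^{t_i}\rho_i^{-N}.\tag{13}$$
While an allowed step exists, replace $Z$ by $Z'$ and add $(k,\xi_i)$ to $\Xi_i$ for each $i\in I$. When none exists, declare $Z$ a cell of $\mathcal Z_{j+1}$, with $\Xi_i^{j+1}=\Xi_i$. Then restart on $S\setminus Z$ until $V$ is exhausted.

Each added probe raises $\Psi$ by at least 1. By Lemma 2(a), the number $m$ of probes in any $\Xi_i$ satisfies $m\le GT\log(1+mP\log^2P)+C$. Hence the process terminates, and at all stages
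$$m\le C\log P,\qquad\sigma(\Xi_i^j)\le CP\log^3P.\tag{14}$$

*The collision bound.* For every $Z\in\mathcal Z_{j+1}$, every $\omega\in Z$, every $k$ and every $\xi=(\xi_1,\dots,\xi_n)$, we claim that
$$e^{-|\xi|^2/P}\sum_{\omega'\in Z}\nu(\omega')\prod_ic_{k,i}(\omega,\omega',\xi_i)\lessapprox\nu(Z)\prod_i(1+\rho_i)^{-N},\tag{15}$$
where $\rho_i=|\xi_i|^2_{k,\Xi_i^{j+1}}$.

Let $I$ be the set of frames with $|\xi_i|^2\le P\log^2P$ and $\rho_i\ge\rho_0$. For $i\notin I$ we have $c_{k,i}\le1$, and (9) gives $e^{-|\xi_i|^2/P}\le C(1+\rho_i)^{-N}$. This proves (15) if $I$ is empty.

Otherwise, classify $\omega'$ by the integers $t_i=\lceil-\log c_{k,i}\rceil$, $i\in I$. No step is allowed, so (13) fails for each class. Each class thus contributes at most $2^n\nu(Z)\prod_{I}\rho_i^{-N}$ to the sum. There are $\lessapprox1$ classes with $\sum_It_i\le N\sum_I\log\rho_i$. All other tuples have $\prod_Ic_{k,i}\le2^n\prod_I\rho_i^{-N}$. This proves (15).

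*Forming $\mathcal V_{j+1}$.* In each cell $Z$ and each frame $i$, use Lemma 2(c) to select at most $GT$ of the probes added at this stage. For each selected probe $(k,\xi)$, let $\omega$ and $t$ be the tuple and the integer of its step. Split $Z$ according to the unit cube that contains $U_k^{\sf H}(X_i(\omega)-X_i(\omega'))\xi$. By (7), there are at most $4^tB_i$ possibilities for this cube.

Lemma 2(c), (14) and induction on $j$ give
$$\|X_i(\omega)-X_i(\omega')\|_{\Xi_i^j}\le(\log P)^C\quad\text{for }\omega,\omega'\text{ in one cell of }\mathcal V_j.\tag{16}$$

*The entropy.* Suppose that $Z$ was extracted from $S_Z$, and let $t_Z$ be the sum of all the integers $t_i$ in its steps. Multiplying the inequalities (13) gives
$$\log\frac{\nu(S_Z)}{\nu(Z)}+t_Z\le2N\sum_i\big(\Psi(\Xi_i^{j+1})-\Psi(\Xi_i^j)\big).$$
The cell $Z$ splits into at most $4^{t_Z}\prod_iB_i^{GT}$ cells of $\mathcal V_{j+1}$. Since the cells are removed from $V$ one after another,
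$$\sum_{Z\subseteq V}\frac{\nu(Z)}{\nu(V)}\log\frac{\nu(V)}{\nu(S_Z)}\le\int_0^1\log\frac1u\,du=\log e.$$
Combining these facts,
$$H(\mathcal V_{j+1}|\mathcal V_j,F)\le\log e+4N\sum_i\mathbb E\big[\Psi(\Xi_i^{j+1})-\Psi(\Xi_i^j)\big]+GT\sum_i\mathbb E\log B_i.$$
The potential telescopes over $j$. By (8), (14) and Lemma 2(a),
$$H(\mathsf V|F)\le nGT(4N+Jb)\log P+Cn\log\log P.$$
This proves (2).

**Part IV: What a user can decode.** Fix a user $k$. Set $\theta_0=n\log P$ and
$$N\theta_{j+1}=T\theta_j+(T+3)\delta n\log P,\qquad0\le j\le J.\tag{17}$$
Let $\mathcal A$ be the event that the transmitted $W_k$ has conditional probability at most $2^{-N\theta_{J+1}}$ given $(\mathsf V,F)$. We will show that
$$\Pr(\mathcal A\text{ and user }k\text{ decodes correctly})\lessapprox P^{-\delta n}.\tag{18}$$

Fix $F$ and the user's channel sequence $a=(a_{k,i})_i$. We may assume maximum a posteriori decoding, which depends only on $(y_k,a,F)$. Let $\psi_w$ be the indicators of its disjoint decision regions. The output density $f_\omega$ under the tuple $\omega$ has Fourier transform
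$$\hat f_\omega(\xi)=e^{-\pi^2|\xi|^2/P}\prod_ie\big(a_{k,i}^{\sf H}U_k^{\sf H}X_i(\omega)\xi_i\big).\tag{19}$$

*Frequency cutoffs.* By John's ellipsoid theorem, there are invertible matrices $\Lambda_i^j$, determined by $\Xi_i^j$, such that
$$|\xi|_{k,\Xi_i^j}\le|\Lambda_i^j\xi|\le C|\xi|_{k,\Xi_i^j}\quad\text{for all }\xi\in\mathbb C^T.$$
Take a smooth $\phi\ge0$, supported in $[-1,1]$, whose integer translates sum to 1. The functions $\phi_s(\xi)=\phi(\log(1+|\xi|^2)-s)$, $s\ge0$, form a partition of unity on $\mathbb C^T$. Their rescalings $\phi_s(2^{s/2}\xi)$ have uniformly bounded supports and derivatives. Hence their inverse Fourier transforms satisfy
$$\int(1+|y|^2)\,|\check\phi_s(y)|\,dy\le C.\tag{20}$$

Let $\Pi_j$ be the Fourier multiplier with symbol $\chi_j$, where $\chi_0=1$, $\chi_{J+1}=0$, and
$$\chi_j(\xi)=\sum_{s_1+\dots+s_n\le\theta_j}\ \prod_i\phi_{s_i}(\Lambda_i^j\xi_i),\qquad1\le j\le J.$$
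This sum has $\lessapprox1$ terms, and $0\le\chi_j\le1$. For $0\le j\le J$, put
$$v_j=\prod_i|\det\Lambda_i^j|^2,\qquad\eta_j(y)=\prod_i\big(1+|y_i(\Lambda_i^j)^{-1}|^2\big).$$
We use three facts.

- **(F1)** $\int\chi_j^2e^{-|\xi|^2/P}d\xi\lessapprox2^{T\theta_j}/v_j$. For $j\ge1$, this follows from the volume of the support of $\chi_j$. For $j=0$, the integral is $(\pi P)^{nT}$ and $v_0\le C^n$.
- **(F2)** If $1\le j\le J$ and $\chi_j(\xi)\ne1$, then $\prod_i(1+|\Lambda_i^j\xi_i|^2)\ge2^{\theta_j-n}$.
- **(F3)** The convolution kernels of $\Pi_j$ and $\Pi_{j+1}$ have $\eta_j$-weighted total variation $\lessapprox1$. This follows from (20) and $\|\Lambda_i^{j+1}(\Lambda_i^j)^{-1}\|\le C$.

*Telescoping.* For each $\omega$, with the cutoffs of its own cells,
$$f_\omega=\sum_{j=0}^J\Pi_0\cdots\Pi_j(1-\Pi_{j+1})f_\omega.$$
Given $(F,a)$, the probability in (18) is $\sum_{\omega\in\mathcal A}\nu(\omega)\int\psi_{W_k(\omega)}f_\omega$. We bound the $j$-th term of its expansion.

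Group the tuples by the cells $Z$ of $\mathcal Z_{j+1}$ if $j<J$, and by the cells $Z$ of $\mathcal V_J$ if $j=J$. In both cases $Z$ lies in one cell of $\mathcal V_j$, and $\Pi_0,\dots,\Pi_{j+1}$ are the same throughout $Z$. Define
$$Z_w=\{\omega\in Z\cap\mathcal A:W_k(\omega)=w\},\qquad f^w=\sum_{\omega\in Z_w}\nu(\omega)f_\omega,\qquad g_w=\Pi_j(1-\Pi_{j+1})f^w.$$

Move $\Pi_0\cdots\Pi_{j-1}$ onto the functions $\psi_w$, obtaining functions $\tilde\psi_w$. Since $\sum_w\psi_w\le1$, (F3) gives $\sum_w|\tilde\psi_w|\lessapprox1$. The contribution of $Z$ is therefore $\lessapprox\int\max_w|g_w|$.

Let $y^0$ be the noiseless output of one tuple in $Z$, and let $\mathcal Y=\{y:\eta_j(y-y^0)\le P^{\delta n}\}$. Then
$$\int\max_w|g_w|\le\Big(\operatorname{vol}(\mathcal Y)\sum_w\|g_w\|_2^2\Big)^{1/2}+P^{-\delta n}\sum_w\int\eta_j(y-y^0)|g_w|.\tag{21}$$

*The second term of (21).* For $\omega\in Z$, let $\Delta_i$ be the difference between $X_i(\omega)$ and the codeword that defines $y^0$. By (16), $\|U_k^{\sf H}\Delta_i(\Lambda_i^j)^{-1}\|\le(\log P)^C$. By (9) and (14), $\|(\Lambda_i^j)^{-1}\|^2/P\le C\log^3P$. Hence
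$$\int\eta_j(y-y^0)f_\omega\lessapprox\prod_i(1+|a_{k,i}|^2).$$
Now use (F3) and $\eta_j(y+y')\le2^n\eta_j(y)\eta_j(y')$. The second term is $\lessapprox\nu(Z)P^{-\delta n}\prod_i(1+|a_{k,i}|^2)$.

*The first term of (21).* Integrating $\eta_j^{-(T+1)}$ shows that $\operatorname{vol}(\mathcal Y)\le C^nP^{(T+1)\delta n}v_j$. We claim that, wherever $\chi_{j+1}(\xi)\ne1$,
$$\sum_w\mathbb E\big[|\hat f^w(\xi)|^2\,\big|\,F\big]\lessapprox e^{-|\xi|^2/P}\,\nu(Z)^2\,2^{-N\theta_{j+1}}.\tag{22}$$
For $j<J$, (19) and the conditional independence of the frames bound the left side by
$$e^{-2|\xi|^2/P}\sum_{\omega,\omega'\in Z}\nu(\omega)\nu(\omega')\prod_ic_{k,i}(\omega,\omega',\xi_i).$$
So (22) follows from (15) and (F2). For $j=J$, the left side is at most $e^{-|\xi|^2/P}\sum_w\nu(Z_w)^2$. The definition of $\mathcal A$ gives $\nu(Z_w)\le2^{-N\theta_{J+1}}\nu(Z)$, which again proves (22).

By Jensen's inequality, Plancherel's identity, (F1), (22) and (17), the conditional expectation of the first term is
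$$\lessapprox\nu(Z)\big(P^{(T+1)\delta n}\,2^{T\theta_j-N\theta_{j+1}}\big)^{1/2}=\nu(Z)P^{-\delta n}.$$
Sum over $Z$ and $j$, and average over $(F,a)$, using $\mathbb E\prod_i(1+|a_{k,i}|^2)\le C^n$. This proves (18).

For large $P$, the bound in (18) vanishes as $n\to\infty$. So does the error probability, and therefore $\Pr(\mathcal A)\to0$. Outside $\mathcal A$, the message lies in a list of at most $2^{N\theta_{J+1}}$ values determined by $(\mathsf V,F)$. Thus
$$H(W_k|\mathsf V,F)\le1+N\theta_{J+1}+\Pr(\mathcal A)\,nTR_k.$$
Finally, (17) gives $N\theta_{J+1}\le(\lambda^{-J}+4(J+1)\delta)\,nT\log P$. This proves (3). ∎

## Appendix B: Proof of Theorem 2

**Part I: Achievability.** Choose $r$ generic pilots, so that $U_k^{\sf H}X^{\rm tr}$ is invertible for every $k$. Scalar quantization of the $r$ estimated coefficients gives MSE $P^{-\alpha_{\rm rd}+o(1)}$, as in [1].

The channels of any $M$ users are almost surely linearly independent, because choosing one path from each user gives a nonsingular Vandermonde matrix. ZF then gives $\alpha_{\rm rd}$ DoF to each of these $M$ users [2], [3].

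**Part II: Converse.** If $r<2T$ or $\beta_{\rm fb}\ge r$, the upper bound follows from $d\le M$. So assume $r\ge2T$ and $\beta_{\rm fb}<r$.

Identify $\mathbb C^M$ with the polynomials of degree less than $M$. Then $\ker\Sigma_k$ is the space $N_k$ of polynomials that vanish at $\zeta_{k,1},\dots,\zeta_{k,r}$. We claim that, for almost all angles, every subspace $E$ of dimension $t\le T$ satisfies
$$\sum_k\dim(E\cap N_k)\le\frac{t(M-1)}{r-t+1}.\tag{23}$$

Allow the $\zeta_{k,\ell}$ to be arbitrary complex numbers. For each $t$, the pairs $(\zeta,E)$ that violate (23) form a Zariski closed set. The Grassmannian is projective, so the set of bad $\zeta$ is also Zariski closed. A proper algebraic subset meets the torus in a null set. It therefore suffices to exhibit one good $\zeta$.

We use the folded Wronskian argument of [14]. Take $\zeta_{k,\ell}=2^{kr+\ell}$ and a basis $p_1,\dots,p_t$ of $E$ with distinct degrees. The polynomial $\det[p_u(2^{v-1}z)]_{u,v\le t}$ has degree at most $t(M-1)$. It is nonzero, since its leading coefficient is a nonzero multiple of a Vandermonde determinant.

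At each of the distinct points $z=\zeta_{k,\ell}$ with $\ell\le r-t+1$, the matrix has corank at least $\dim(E\cap N_k)$. Its determinant vanishes there to at least that order. Counting zeros proves (23).

Hence $G\le1+M/(r-T+1)\le3M/r$. Since $b=r\alpha_{\rm rd}\le r$, inequality (5) gives
$$\frac dM\le\alpha_{\rm rd}+\frac rM+\frac{2T}r+4\sqrt{\frac{3TK}{rM}}.$$
The result follows from $2T/r\le\sqrt{2TK/(rM)}$ and $\sqrt2+4\sqrt3<9$. ∎

## Appendix C: Proof of Proposition 1

**Part I: Training and layers.** The BS uses $m$ fixed beams whose effective channel $g_k\in\mathbb C^{1\times m}$ has a nonsingular covariance. It trains them with $m$ pilots. Each user quantizes the $2m$ real components of its estimate uniformly on $[-\log P,\log P]$, with $\lfloor P^{1/(2L)}\rfloor$ levels each. This uses at most $P^{m/L}\le P^{\beta_{\rm fb}}$ indices. With probability tending to 1, the result $\hat g_k$ satisfies $|g_k-\hat g_k|^2\le P^{-1/L+o(1)}$.

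The BS superposes $L$ layers. Layer $\ell$ is received at an SNR of order $P^{(L-\ell+1)/L}$. Suppose that a user has cancelled layers $1,\dots,\ell-1$, and treats the lower layers and the CSIT error as noise. With probability tending to 1, it then sees layer $\ell$ through the channel $\hat g_k$, which the BS knows, at an SNR of at least $P^{1/L-o(1)}$.

**Part II: The schedule.** Label $q^L$ users by the words in $\{1,\dots,q\}^L$. Divide time into $q^L$ equal phases with the same labels.

For each word $u$ of length $\ell-1$ and each $s$-subset $S\subseteq\{1,\dots,q\}$, form $s$ packets $w_{u,S,c}$, $c\in S$, of equal size. Of these, $s-1$ carry fresh data and the last is their XOR. Packet $w_{u,S,c}$ is sent on layer $\ell$, during the phases with prefix $uc$. It is intended for all users with a prefix $uc'$, where $c'\in S\setminus\{c\}$.

We claim that user $k=(k_1,\dots,k_L)$ recovers every packet $w_{u,S,c}$ with $u=(k_1,\dots,k_{\ell-1})$ and $k_\ell\in S$. The proof is by induction on $\ell$.

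In a phase with prefix $u$, each layer $\ell'<\ell$ carries only packets whose word is $(k_1,\dots,k_{\ell'-1})$ and whose set contains $k_{\ell'}$. By induction the user knows these packets, so it can cancel those layers. It then decodes the $s-1$ packets with $c\ne k_\ell$, at the rate found in Part III. Their XOR is the remaining packet, which proves the claim.

All the fresh data of $(u,S)$ can therefore be assigned to the private message of one such user.

**Part III: The rate of one layer.** Fix a phase and a layer, and call the intended users of its packets *listeners*. The layer carries $n_0=\binom{q-1}{s-1}$ packets, indexed by $S$. Each listener wants $n_1=n_0(s-1)/(q-1)$ of them.

Let $\Gamma$ be $m$ times the number of listeners that do not want a given packet. This number is the same for all packets. Fix an integer $p$, and group
$$n_e=n_1mp^\Gamma+(n_0-n_1)(p+1)^\Gamma$$
symbols taken from distinct frames.

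Let $D_{k,v}$ be the diagonal matrix of the quantized gains from beam $v$ to user $k$ over this group. For each $S$, take an independent Gaussian vector $\gamma_S\in\mathbb C^{n_e}$ from the shared randomness. Let $V_S$ have the columns
$$\prod_{k\text{ not wanting }S}\ \prod_{v=1}^mD_{k,v}^{e_{k,v}}\,\gamma_S,\qquad0\le e_{k,v}<p,$$
where $k$ runs over listeners. Define $V_S^+$ in the same way with $0\le e_{k,v}\le p$.

Beam $v$ sends $\sum_SV_Sx_{S,v}$, where the $mp^\Gamma$ symbols in $(x_{S,v})_v$ encode packet $S$. The precoders are causal. Their entries have bounded moments, so a constant scaling meets the power constraint.

At listener $k$, an unwanted packet $S'$ lies in the column span of $V_{S'}^+$. Consider the $n_e\times n_e$ matrix formed by the wanted blocks $D_{k,v}V_S$ and the unwanted blocks $V_{S'}^+$. Each row consists of distinct monomials, and different rows use disjoint variables. Its determinant is therefore a nonzero polynomial, which is almost surely nonzero at the true gains.

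Since $\hat g_k\to g_k$ in probability, the inverse of this matrix has norm $P^{o(1)}$ with probability tending to 1. With independent Gaussian codebooks, each wanted symbol thus carries $(1/L-o(1))\log P$ bits.

As $p\to\infty$, the total DoF of the packets in the layer tends to
$$\frac1L\cdot\frac{mn_0}{mn_1+n_0-n_1}.$$
There are $L$ layers, and a fraction $(s-1)/s$ of the packets is fresh. This gives (6). ∎

## Appendix D: Proof of Theorem 3

**Part I: The constant-factor bounds.** Here $G=1$ and $b\le\beta_{\rm fb}$. Take $J=\lfloor\Phi/\beta_{\rm fb}\rfloor$. Since $(J+1)\beta_{\rm fb}>\Phi$, the definition of $\Phi$ gives $\lambda:=K^{1/(J+1)}\le\Phi$. Hence (4) gives $d\le(4T+2)\Phi$. Letting the receivers cooperate gives $d\le r$.

We next show that $d\le\beta_{\rm tr}+1$, by a coupling in the manner of Sato [20]. Take $U_k=U$ for all $k$. The pilots of frame $i$ see $a_{k,i}$ only through its projection onto the column span of $U^{\sf H}X_i^{\rm tr}$. Replace the orthogonal component of every $a_{k,i}$ by that of $a_{1,i}$.

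For each user, this preserves the joint law of the messages, $F$, its channel and its output. It therefore preserves the user's optimal error probability. The channel matrix now has rank at most $\beta_{\rm tr}+1$, so receiver cooperation gives $d\le\beta_{\rm tr}+1\le2\beta_{\rm tr}$. Altogether, $d\le(4T+2)d_0$.

If $d_0\le5$, then $d\ge1\ge d_0/5$. Otherwise, apply (6) with the $L$ that attains $\Phi$, with $m=q=\lfloor d_0\rfloor$ and $s=2$. This gives $d\ge\lfloor d_0\rfloor/4\ge d_0/5$.

**Part II: The sharp asymptotics.** For the upper bound in (a), use (4) with $\lambda=\ln K/(\ln\ln K)^2$ and $J=\lceil\ln K/\ln\lambda\rceil$. Then
$$d\le J\beta_{\rm fb}+4T\lambda+1=(1+o(1))\,\beta_{\rm fb}\frac{\ln K}{\ln\ln K}.$$
For the upper bound in (b), use $J=\lfloor\kappa\rfloor$ and $\lambda=K^{1/(J+1)}=o(\beta_{\rm fb})$.

For the lower bound in (a), take $q=\lceil\ln K\rceil$ and $L=\lfloor\ln K/\ln q\rfloor$. For the lower bound in (b), take $L=\lfloor\kappa\rfloor$ and $q=\lfloor K^{1/L}\rfloor$. In both cases put $m=\lfloor L\beta_{\rm fb}\rfloor$ and $s=\lceil\sqrt{q/m}\rceil$.

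Then $q/m\to\infty$, so eventually $m\le\Phi\le\min(r,\beta_{\rm tr})$ and Proposition 1 applies. Since $s\to\infty$ and $ms/q\to0$, it gives $d\ge(1-o(1))m$. This matches the upper bound in each case. ∎
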